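\documentclass[11pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\aver}[1]{\langle{#1}\rangle}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Imn}{Im}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\diag}{diag}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cC}{\mathfrak C}
\newcommand{\fs}{\mathfrak s}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\V}{\mathbb V}
\newcommand{\Ex}{\mathbb E}

\newtheorem{theorem}{Theorem}
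\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\renewcommand{\thesubsection}{\arabic{section}\Alph{subsection}}

\begin{document}

\title{A martingale proof of the outgoing Kontsevich formulas\\
for the $N$-channel white-noise Schr\"odinger operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fyodorov recently found the stationary admittance distribution of the
$N$-channel white-noise Schr\"odinger operator for $\beta=1,2,4$. He expressed
its normalization, the density of states and the sum of Lyapunov exponents
through an outgoing matrix Airy integral, with some steps argued at the physics
level. We give a short and complete proof. The logarithm of a determinant with
a complex boundary parameter, integrated over that parameter with the Airy
weight, equals a linear function of the length plus a martingale. This identity
holds at real energy and gives the spectral formulas directly. At complex
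energy it gives the factorization of the normalization.
\end{abstract}
\tableofcontents

\section{Introduction and summary}

For a single channel with white-noise disorder, the density of states has been
known in closed form since Frisch and Lloyd~\cite{FL} and
Halperin~\cite{Halperin}. Its integral combines with the Lyapunov
exponent~\cite{Thouless} into the logarithmic derivative of an Airy function.
For $N$ channels, Fyodorov and Le Doussal~\cite{FLD} discovered that in the
unitary class the Airy function is replaced by Kontsevich's matrix
integral~\cite{Kontsevich} on an outgoing contour. They mapped the Riccati
eigenvalues to free fermions, constructed the stationary modes, and read off
the observables from a determinant of Fourier transforms.

Fyodorov~\cite{F} then reached all three Dyson classes. He found the stationary
law of the Riccati matrix at complex energy, factorized its normalization by
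deforming a two-matrix integration surface, and let the absorption tend to
zero. As he points out, the uniqueness of the law and the deformation are
argued at the physics level. The deformation is the hard step: the surface must
be decomposed into products of Airy cycles, and the coefficients fixed by
high-energy asymptotics. These are the only derivations for general $N$ that we
know. Here we prove the main results of Ref.~\cite{F} without the fermions and
without the deformation.

\subsection{Outline of the main results}

Let $\V$ be the space of real symmetric, complex Hermitian or quaternion
self-dual $N\times N$ matrices, for $\beta=1,2,4$. Its dimension is
$d=N+\beta N(N-1)/2$. We study $\cH_L=-\partial_x^2+W(x)$ on $[0,L]$ with
Dirichlet conditions, where $W$ is $\V$-valued white noise with weight
$\exp[-\frac1{4T}\int\Tr W^2\,\dd x]$. We write $\nu_N(E)$ for the integrated
density of states per unit length, $\rho_N=\nu_N'$, and $\Gamma_N(E)$ for the
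sum of the positive Lyapunov exponents. Kramers pairs are counted once.

Let $\cE=E+\ii\eta$ with $\eta\ge0$, and put $\fs=-\cE/T^{2/3}$ and
$U_\cE(\lambda)=\cE\lambda+\lambda^3/3$. If $-\Psi''+W\Psi=\cE\Psi$, the
admittance $Z=\Psi'\Psi^{-1}$ satisfies
\be
Z'=-\cE-Z^2+W .
\label{eq:Riccati}
\ee
For $\eta>0$ this is a diffusion on the Siegel half-space
$\cS=\{A-\ii P:\ A,P\in\V,\ P>0\}$. For $A,Y\in\V$ with $Y>0$ define
\be
\begin{gathered}
\mu_{E,\eta}(\dd A\,\dd Y)=\frac{e^{-H(A,Y)/T}}{\cZ_N(E,\eta)}\,\dd A\,\dd Y,\\
H=\Tr U_E(A)+\Tr U_E(Y-A)+\eta^2\Tr Y^{-1},
\end{gathered}
\label{eq:law}
\ee
where $\cZ_N$ makes the total mass one. We also regard $\mu_{E,\eta}$ as a law
for $Z=A-\ii\eta Y^{-1}$, and denote its averages by $\aver{\cdot}$. Finally, let
\be
\tau(s)=\int_{w_1\prec\dots\prec w_N}\ \prod_{i<j}(w_j-w_i)^\beta
\prod_{j=1}^Ne^{w_j^3/3-sw_j}\,\dd w_j ,
\label{eq:tau}
\ee
with the points ordered along the contour $e^{\ii\pi/3}\infty\to0\to-\infty$.
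The four parts of the following theorem are the four main results of
Ref.~\cite{F}.

\begin{theorem}\label{thm}
Let $N\ge1$, $\beta\in\{1,2,4\}$, $T>0$ and $E\in\R$.
\begin{enumerate}
\item {\bf Stationary distribution.} For $\eta>0$, $\mu_{E,\eta}$ is the unique
stationary law of~\eqref{eq:Riccati} on $\cS$. As $L\to\infty$, $Z(L)$ converges
to it in law, both for the Dirichlet solution and from every $Z(0)$ in the
closure of $\cS$.
\item {\bf Factorization.} For $\eta\ge0$,
\be
\cZ_N(E,\eta)=c_{N,\beta}^2\,T^{2d/3}\,|\tau(\fs)|^2,
\label{eq:factor}
\ee
where $c_{N,\beta}$ is the constant in Weyl's formula~\eqref{eq:Weyl}. The
function $\tau$ has no zeros in $\Imn s\le0$.
\item {\bf Holomorphic statistics.} For $\eta\ge0$ and $q\ge0$,
\be
\aver{e^{-\ii q\Tr Z/T^{1/3}}}=\tau(\fs-\ii q)/\tau(\fs).
\label{eq:char}
\ee
\item {\bf Real energy.} With $s=-E/T^{2/3}$,
\be
\Gamma_N(E)-\ii\pi\nu_N(E)=T^{1/3}\partial_s\log\tau(s),\qquad
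\rho_N(E)=\frac{\Imn\partial_s^2\log\tau(s)}{\pi T^{1/3}} .
\label{eq:main}
\ee
\end{enumerate}
\end{theorem}

\subsection{The mechanism behind the proof}

Consider $\log\det(\Psi'+\Lambda\Psi)$, where the matrix $\Lambda$ has negative
imaginary part. The determinant never vanishes, even at real energy, and the
growth rate of its logarithm does not depend on $\Lambda$. Its It\^o drift is
$\Tr\Lambda$ plus a random term. Multiplied by $e^{-\Tr U_\cE(\Lambda)/T}$, the
random term becomes a divergence in $\Lambda$. Integration over $\Lambda$
removes it, so the growth rate is the mean of $\Tr\Lambda$ in the cubic matrix
model. The surface is the outgoing one because it must lie where the
determinant cannot vanish.

The closest precursor of this argument is scalar. Comtet, Luck, Texier and
Tourigny~\cite[Sec.~1]{CLTT} recover Halperin's formula by integrating along an
Airy contour the differential equation for the Hilbert transform of the
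stationary density, a transform whose use goes back to Dyson~\cite{Dyson}. Our
identity is a matrix version that holds for each realization of the noise and
needs no stationary density. It was suggested by the equality of the mean
values of the two Weyl functions in the work of Johnson and Moser~\cite{JM},
with $\Lambda$ standing in for one of them.

From Ref.~\cite{F} we take the density~\eqref{eq:law}, the form~\eqref{eq:AY} of
the drift, the Gaussian integration over $A$, and the parameter shift that
leads from part~2 to part~3. Our uniqueness proof uses a finite-separation
version of its infinitesimal contraction identity. We verify all of these
below. The outside tools are textbook ones: It\^o calculus, Stokes' theorem,
Weyl's integration formula, Laplace's method and the Cartan decomposition.

\subsection{Line of reasoning and layout of the paper}

Section~\ref{sec:model} fixes the definitions and Sec.~\ref{sec:scalar} shows the
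idea for one channel. The martingale identity is proved in Sec.~\ref{sec:mart},
and part~4 follows from it in Sec.~\ref{sec:real}. Section~\ref{sec:stat} proves
part~1 independently. Section~\ref{sec:norm} combines the two to give parts~2
and~3. The appendices prove companion formulas of Ref.~\cite{F}, for general
holomorphic observables and at zero absorption; the theorem does not depend on
them.

\section{Model, observables and the outgoing surface}
\label{sec:model}

\subsection{Conventions for the three classes}

We regard $\V$ as a real space of complex Hermitian $n\times n$ matrices, with
$n=N$ for $\beta=1,2$ and $n=2N$ for $\beta=4$. The symbols $\Tr$ and $\log\det$
denote $N/n$ times their usual complex values. We write $\|\cdot\|$ for the
operator norm and $\Imn X=(X-X^\dagger)/2\ii$. The space $\V_\C=\V+\ii\V$ is
closed under taking powers. Let $e_1,\dots,e_d$ be a basis of $\V$ with
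$\Tr e_ae_b=\delta_{ab}$. Then $W\,\dd x=\dd\cW$, where
$\cW=\sqrt{2T}\sum_ab_ae_a$ and the $b_a$ are independent standard Brownian
motions. One fixed Lebesgue measure on $\V$ is used throughout. For functions of
the eigenvalues $t_1<\dots<t_N$, Weyl's formula reads
\be
\dd X=c_{N,\beta}\prod_{i<j}(t_j-t_i)^\beta\,\dd t_1\cdots\dd t_N .
\label{eq:Weyl}
\ee

The Schr\"odinger equation for a complex $n\times n$ matrix $\Psi$ means
\be
\dd\Psi=\Psi'\dd x,\qquad \dd\Psi'=(\dd\cW-\cE\,\dd x)\Psi .
\label{eq:lin}
\ee
For the pair $(\Psi,\Psi'-\cW\Psi)$ this is a linear ordinary differential
equation with continuous coefficients. Thus the transfer matrix $g_x$, which
propagates $(\Psi,\Psi')$ from $0$ to $x$, exists for every path, is invertible,
and is entire in $\cE$. The Lyapunov exponents are the growth rates of its
singular values.

As usual (see e.g.~\cite{GL}), $\cH_L$ is defined by the form
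$\int_0^L(|\psi'|^2-2\Rea\psi'^\dagger\cW\psi)\,\dd x$ on $H^1_0$. Its spectrum is
discrete and bounded below, and its eigenfunctions are the vector solutions
of~\eqref{eq:lin} that vanish at both ends. Let $\cN_L(E)$ be $N/n$ times the
number of its eigenvalues below $E$, so that $\nu_N=\lim\cN_L/L$. The almost
sure existence of the limits $\nu_N$ and $\Gamma_N$ will come out of the proof.

\subsection{Admissible solutions}

Call a solution {\it admissible} if at $x=0$ the matrices $\Psi,\Psi'$ have no
common null vector and $\Imn\Psi^\dagger\Psi'\le0$. Examples are the Dirichlet
data $(0,I)$, and $(I,Z_0)$ with $\Imn Z_0\le0$. The data may be random if they
are independent of the noise. Put $\cD=\{\Lambda\in\V_\C:\Imn\Lambda\le-I\}$.

\begin{lemma}\label{lem:G}
Let $\eta\ge0$ and let $\Psi$ be admissible. For $x\ge0$ and $\Lambda\in\cD$, the
matrix $F=\Psi'+\Lambda\Psi$ is invertible, and $G=\Psi F^{-1}$ satisfies
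$\|G\|\le1$. If $\eta>0$ and $x>0$, then $\Psi$ is invertible and $\Imn Z<0$.
\end{lemma}

\begin{proof}
Equation~\eqref{eq:lin} gives $(\Imn\Psi^\dagger\Psi')'=-\eta\Psi^\dagger\Psi$, so
both admissibility conditions persist for $x>0$. For every vector $v$,
\[
|\Psi v|\,|Fv|\ge-\Imn(v^\dagger\Psi^\dagger Fv)\ge|\Psi v|^2 .
\]
Hence $|\Psi v|\le|Fv|$. If $Fv=0$, then $\Psi v=\Psi'v=0$ and so $v=0$. This
proves the first claim. The second follows from
$\Imn\Psi^\dagger\Psi'\le-\eta\int_0^x\Psi^\dagger\Psi<0$.
\end{proof}

Equation~\eqref{eq:Riccati} preserves $\V_\C$. So for $\eta>0$ a solution started
in the closure of $\cS$ never explodes and lies in $\cS$ for $x>0$. The same
holds for the Dirichlet solution, whose data are the limit of
$(\varepsilon I,I)$.

\subsection{The outgoing integration surface}

Let $\omega=e^{-2\pi\ii/3}$ and $\gamma(t)=e^t+\omega e^{-t}-\ii$. The map
$X\mapsto\Lambda=\gamma(X)$, $X\in\V$, parametrizes a surface $\cC\subset\cD$. With
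$\dd\Lambda$ the holomorphic extension of the volume form of $\V$, set
\be
m(\dd\Lambda)=e^{-\Tr U_\cE(\Lambda)/T}\,\dd\Lambda\quad\text{on }\cC,\qquad
\cJ(\cE)=\int m(\dd\Lambda).
\label{eq:J}
\ee
Since $\omega^3=1$, we have $\Rea U_\cE(\gamma(t))\ge\frac14e^{3|t|}-C$, locally
uniformly in $\cE$, whereas $\gamma(X)$ and its derivative are $O(e^{\|X\|})$.
Thus $m$ is a complex measure with finite moments of all orders, and $\cJ$ is
entire.

Let $\partial_a$ be the derivative in $\Lambda$ along $e_a$. Suppose $f$ is
holomorphic near $\cD$ and bounded on $\cD$ together with its first derivatives.
The form $\partial_a(fe^{-\Tr U_\cE/T})\,\dd\Lambda$ is exact, so Stokes' theorem on
large balls in $\V$ gives
\be
\int\Big(T\partial_af-\Tr\big[e_a(\cE+\Lambda^2)\big]f\Big)\,m(\dd\Lambda)=0 .
\label{eq:Stokes}
\ee

\begin{lemma}\label{lem:J}
We have $\cJ(\cE)=c_{N,\beta}(-T^{1/3})^d\,\tau(\fs)$. Moreover, as $T\to0$,
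\be
\cJ(-1)\sim K_T:=e^{2N/(3T)}\int_\V e^{-\Tr X^2/T}\,\dd X .
\label{eq:Laplace}
\ee
In particular, $\tau$ is not identically zero.
\end{lemma}

\begin{proof}
Put $z_j=\gamma(t_j)$. At a diagonal $X$, the derivative of $\gamma(X)$ multiplies
the diagonal entries by $\gamma'(t_j)$ and the others by $(z_j-z_i)/(t_j-t_i)$.
By~\eqref{eq:Weyl},
\[
\cJ=c_{N,\beta}\int_{t_1<\dots<t_N}\ \prod_{i<j}(z_j-z_i)^\beta
\prod_je^{-U_\cE(z_j)/T}\,\dd z_j .
\]
This $N$-form is closed and vanishes where two points coincide. By Stokes'
theorem we may therefore move $\gamma$, by a bounded displacement, onto the rays
$\omega\infty\to0\to+\infty$. The substitution $z=-T^{1/3}w$ then
gives~\eqref{eq:tau}.

Now take $\cE=-1$. On the first ray $\Rea U_{-1}\ge0$. On the second,
$U_{-1}(1+u)=-\frac23+u^2+\frac13u^3$ has its only minimum at $u=0$.
Configurations with a point on the first ray thus contribute
$O(e^{2(N-1)/(3T)})$. The others give $\int_{X>0}e^{-\Tr U_{-1}(X)/T}\dd X$, which
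is asymptotic to $K_T$ by Laplace's method.
\end{proof}

\section{Warm-up: one channel}
\label{sec:scalar}

For $N=1$ we have $G=\psi/(\psi'+\lambda\psi)$ and $\partial_\lambda G=-G^2$.
It\^o's formula gives
\begin{align*}
\dd\log(\psi'+\lambda\psi)
&=G\,\dd\cW+\big[\lambda-(\cE+\lambda^2)G-TG^2\big]\dd x\\
&=G\,\dd\cW+\Big[\lambda+Te^{U_\cE/T}\partial_\lambda\big(Ge^{-U_\cE/T}\big)\Big]\dd x .
\end{align*}
After integration against $e^{-U_\cE(\lambda)/T}\dd\lambda$ along $\gamma$, only
the drift $\lambda$ remains. The growth rate of the logarithm is therefore
$-T\cJ'/\cJ$, which is Halperin's formula. This computation never interchanges
$\lambda$ and $\psi$, which is why it extends to matrices.

\section{The martingale identity for general $(N,\beta)$}
\label{sec:mart}

Fix $\eta\ge0$ and an admissible solution. For $\Lambda\in\cD$ let
\[
\ell_x(\Lambda)=\log\det F(x)-\log\det F(0),\qquad \ell_x:=\ell_x(-\ii I),
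\]
with the branch that is continuous in $x$ and vanishes at $x=0$. It is
holomorphic in $\Lambda$ and continuous in $\cE$.

\begin{proposition}\label{prop:mart}
For $\eta\ge0$ we have $\cJ(\cE)\ne0$, and
\be
\ell_x=\Xi(\cE)\,x+M_x+O(1),\qquad
\Xi(\cE):=-T\,\frac{\cJ'(\cE)}{\cJ(\cE)}=T^{1/3}\,\frac{\tau'(\fs)}{\tau(\fs)} .
\label{eq:growth}
\ee
Here $M_x$ is a stochastic integral with a bounded integrand. Both that bound
and the $O(1)$ bound are deterministic and independent of $x$ and of the initial
data. In particular $\ell_x/x\to\Xi(\cE)$, almost surely and in mean.
\end{proposition}

\begin{proof}
By~\eqref{eq:lin},
$\dd F\,F^{-1}=\big[\dd\cW-(\cE+\Lambda^2)\dd x\big]G+\Lambda\,\dd x$. It\^o's
formula gives
\be
\dd\ell_x(\Lambda)=\Tr(G\,\dd\cW)
+\Big[\Tr\Lambda-\Tr\big((\cE+\Lambda^2)G\big)-T\sum_a\Tr(e_aGe_aG)\Big]\dd x .
\label{eq:Ito}
\ee
Put $f_a=\Tr(e_aG)$. Since $\partial_aG=-Ge_aG$ and $\cE+\Lambda^2\in\V_\C$, the last
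two terms in the bracket equal
\[
\sum_a\Big(T\partial_af_a-\Tr\big[e_a(\cE+\Lambda^2)\big]f_a\Big).
\]
Their integral against $m$ vanishes, by Lemma~\ref{lem:G} and~\eqref{eq:Stokes}.
Also $\int\Tr\Lambda\;m(\dd\Lambda)=-T\cJ'$. As $G$ is bounded, the stochastic
Fubini theorem applies and gives
\be
\int\ell_x(\Lambda)\,m(\dd\Lambda)=-T\cJ'(\cE)\,x+\int_0^x\Tr(\widehat G\,\dd\cW),
\qquad \widehat G=\int G\,m(\dd\Lambda).
\label{eq:identity}
\ee

Next, $\partial_a\ell_x(\Lambda)=\Tr\big[e_a(G(x)-G(0))\big]$ and $\cD$ is convex, so
$|\ell_x(\Lambda)-\ell_x|\le2N\|\Lambda+\ii I\|$. The left side
of~\eqref{eq:identity} is therefore $\cJ(\cE)\,\ell_x+O(1)$.

It remains to divide by $\cJ$. By~\eqref{eq:Ito}, $|\Ex\,\ell_x|\le C(1+|\cE|)x$
with $C$ independent of $\cE$. Taking expectations in~\eqref{eq:identity} and
letting $x\to\infty$ gives $T|\cJ'|\le C(1+|\cE|)|\cJ|$ throughout $\eta\ge0$. Since
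$\cJ$ is entire and not identically zero, a zero would be a pole of $\cJ'/\cJ$.
The inequality excludes this in the closed half-plane.
\end{proof}

\section{Real energy: Lyapunov exponents and the density of states}
\label{sec:real}

Set $\eta=0$. We identify the real and imaginary parts of $\ell_x$ by two
classical deterministic arguments. Proposition~\ref{prop:mart} lets us choose
convenient initial data for each.

\subsection{The real part}

Conservation of the Wronskian says that $g_x^\dagger\mathsf Jg_x=\mathsf J$, where
$\mathsf J=\left(\begin{smallmatrix}0&I\\-I&0\end{smallmatrix}\right)$. By the
Cartan decomposition of $U(n,n)$~\cite[Thm.~7.39]{Knapp}, every such matrix has
the form
\[
g_x=k_1\diag(\sigma,\sigma^{-1})\,k_2,
\]
where $\sigma\ge I$ is diagonal and $k_1,k_2$ are unitary and commute with
$\mathsf J$. The entries of $\sigma$ are the $n$ largest singular values, so
$\Gamma_N=\lim x^{-1}\Tr\log\sigma$.

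Take as initial data the columns of $V=\binom{I}{-\ii I}$. Then
$\Psi'-\ii\Psi=-\ii V^\dagger g_xV$. These columns are orthogonal, have equal
length and span an eigenspace of $\mathsf J$. Hence $k_2V=Vu_2$ and
$V^\dagger k_1=u_1V^\dagger$ with $u_1,u_2$ unitary, and
$V^\dagger g_xV=u_1(\sigma+\sigma^{-1})u_2$. Therefore
\[
\Rea\ell_x=\Tr\log\frac{\sigma+\sigma^{-1}}2=\Tr\log\sigma+O(1),
\]
and $\Gamma_N(E)=\Rea\Xi(E)$.

\subsection{The imaginary part}

Now take the Dirichlet solution. We show, by the matrix Pr\"ufer
argument~\cite[Ch.~10]{Atkinson}, that
\be
\big|\cN_L(E)+\pi^{-1}\Imn\ell_L\big|\le2N .
\label{eq:count}
\ee
Put $F_\pm=\Psi'\pm\ii\Psi$. Since $\Psi^\dagger\Psi'$ is Hermitian,
$F_+^\dagger F_+=F_-^\dagger F_-$ and $\Psi F_+^{-1}=(\Psi F_-^{-1})^\dagger$. By the
first relation, $\Theta=F_+F_-^{-1}$ is unitary. By the second,
equations~\eqref{eq:Ito} for $\Lambda=\pm\ii I$ are complex conjugates. So the
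eigenphases $\theta_j$ of $\Theta$, continued from $0$ at $x=0$, satisfy
$\frac Nn\sum_j\theta_j=-2\Imn\ell_x$.

Because $\Theta-I=2\ii\Psi F_-^{-1}$, the multiplicity of the eigenvalue $1$ of
$\Theta$ equals that of $E$ in the spectrum of $\cH_x$. Moreover,
differentiating~\eqref{eq:lin} in $E$ gives
\[
F_-^\dagger\,(\Theta^\dagger\partial_E\Theta)\,F_-
=2\ii\,(\Psi'^\dagger\partial_E\Psi-\Psi^\dagger\partial_E\Psi')
=2\ii\int_0^x\Psi^\dagger\Psi ,
\]
so for $x>0$ the eigenphases increase strictly with $E$.

Choose $E_0<E$ below the spectrum of $\cH_L$, and hence below that of every
$\cH_x$ with $x\le L$. At energy $E_0$ no phase meets $2\pi\mathbb Z$ for
$0<x\le L$, so $|\theta_j|<2\pi$ at $x=L$. Now raise the energy to $E$ at $x=L$.
Each passage of a phase through $2\pi\mathbb Z$ counts one eigenvalue, and the
number of passages of the $j$th phase differs by at most $2$ from the final
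value of $\theta_j/2\pi$. Summing over $j$ gives~\eqref{eq:count}.

Thus $\pi\nu_N(E)=-\Imn\Xi(E)$. Since $\Xi$ is analytic near the real axis, we may
differentiate in $E$. This proves part~4. \qed

\section{The stationary distribution}
\label{sec:stat}

Put $B=A-Y/2$. Expanding the cubes in~\eqref{eq:law} gives
\be
H=\Tr\big(BYB+EY+\tfrac1{12}Y^3+\eta^2Y^{-1}\big).
\label{eq:H}
\ee
In an eigenbasis of $Y$, with eigenvalues $y_i$, the first term is
$\sum_iy_iB_{ii}^2+\sum_{i<j}(y_i+y_j)|B_{ij}|^2$. Given $Y$, the matrix $B$ is
therefore centred Gaussian, and $\Tr B$ has variance $\frac T2\Tr Y^{-1}$.
Integrating it out shows that, up to a factor independent of $E$ and $\eta$,
$\cZ_N$ equals
\be
\cY_N(E,\eta)=\int_{\R_+^N}\prod_{i<j}\frac{|y_i-y_j|^\beta}{(y_i+y_j)^{\beta/2}}
\prod_iy_i^{-1/2}e^{-(Ey_i+y_i^3/12+\eta^2/y_i)/T}\,\dd y_i .
\label{eq:Y}
\ee
Each pair factor is at most $(y_i+y_j)^{\beta/2}$. Hence the integral converges
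for $\eta\ge0$ and is entire in $E$. For $\eta>0$, which we assume in the rest of
this section, $A$, $Y$ and $Y^{-1}$ have all moments, and the sets $\{H\le R\}$
are compact subsets of $\V\times\{Y>0\}$.

\subsection{Stationarity}

With $Z=A-\ii P$ and $Y=\eta P^{-1}$, equation~\eqref{eq:Riccati} becomes
\be
\begin{aligned}
Y'&=AY+YA-Y^2=\nabla_AH,\\
\dd A&=(-E-A^2+\eta^2Y^{-2})\,\dd x+\dd\cW=-(\nabla_YH+\nabla_AH)\,\dd x+\dd\cW .
\end{aligned}
\label{eq:AY}
\ee
Here $\nabla_AH=A^2-(Y-A)^2$ and $\nabla_YH=E+(Y-A)^2-\eta^2Y^{-2}$ are read off
from~\eqref{eq:law}. This is a Langevin equation with Hamiltonian $H$ and
temperature $T$. Its generator is the case $\chi=1$ of
\[
\cL_\chi f=\chi\,(\nabla_AH\cdot\nabla_Yf-\nabla_YH\cdot\nabla_Af)
+Te^{H/T}\,\nabla_A\cdot\big(\chi^2e^{-H/T}\nabla_Af\big).
\]
Let $\chi$ be a smooth function of $H$, equal to $1$ for $H\le R$ and to $0$ for
$H\ge R+1$. Integration by parts gives $\aver{\cL_\chi f}=0$ for all smooth $f$.
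The diffusion generated by $\cL_\chi$ has smooth, compactly supported
coefficients. Its semigroup $P^\chi_x$ therefore preserves $C_c^\infty$, and
$\partial_x\aver{P^\chi_xf}=\aver{\cL_\chi P^\chi_xf}=0$. So it preserves
$\mu_{E,\eta}$. It coincides with~\eqref{eq:AY} as long as $H\le R$,
and~\eqref{eq:AY} does not explode, by Lemma~\ref{lem:G}. Letting $R\to\infty$
proves that $\mu_{E,\eta}$ is stationary.

\subsection{Loss of memory}

Let $Z$ be the stationary solution with law $\mu_{E,\eta}$. Let $\tilde Z$ be any
other solution driven by the same noise and lying in $\cS$ for $x>0$. With
$\delta=Z-\tilde Z$,
\[
\delta'=-Z\delta-\delta\tilde Z,\qquad
Y'=Z^\dagger Y+YZ-Y^2,\qquad
\tilde Y'=\tilde Z\tilde Y+\tilde Y\tilde Z^\dagger-\tilde Y^2 .
\]
In the derivative of $D=\Tr(\delta^\dagger Y\delta\tilde Y)$, all terms containing
$Z$ or $\tilde Z$ cancel:
\be
D'=-\Tr(\delta^\dagger Y^2\delta\tilde Y)-\Tr(\delta^\dagger Y\delta\tilde Y^2)
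\le-y_{\min}\,D ,
\label{eq:contract}
\ee
where $y_{\min}>0$ is the least eigenvalue of $Y$. By stationarity,
$\int_0^\infty y_{\min}\,\dd x$ and $\int_1^\infty y_{\min}\,\dd x$ have the same law.
The first is strictly larger whenever they are finite, so both are almost
surely infinite. Hence $D\to0$ almost surely. Finally,
\[
\|\delta\|^2\le2\Tr\delta^\dagger\delta\le2\eta^{-2}D\,\|P\|\,\|\tilde P\|
\le2\eta^{-2}D\,\|P\|\,\big(\|P\|+\|\delta\|\big).
\]
The law of $\|P\|$ does not depend on $x$, so $\delta\to0$ in probability and
$\tilde Z$ converges in law to $\mu_{E,\eta}$. Taking $\tilde Z$ stationary gives
uniqueness. This proves part~1. \qed

\section{The normalization and holomorphic statistics}
\label{sec:norm}

\subsection{Factorization}

Let $\eta>0$ and take the initial data $(I,Z_0)$, with $Z_0$ distributed as
$\mu_{E,\eta}$. Since $\Psi'-\ii\Psi=-\ii(I+\ii Z)\Psi$,
\[
\ell_x=\int_0^x\Tr Z+\Tr\log\big(I+\ii Z(x)\big)-\Tr\log(I+\ii Z_0).
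\]
The logarithms are principal, as the eigenvalues of $I+\ii Z$ have real part at
least $1$. Their expectations are finite and cancel by stationarity, so
Proposition~\ref{prop:mart} gives
\be
\aver{\Tr Z}=\Xi(\cE)=-T\cJ'(\cE)/\cJ(\cE).
\label{eq:mean}
\ee
Now differentiate $\cZ_N$ under the integral, using~\eqref{eq:H} and
$\aver{\Tr B}=0$:
\begin{align*}
-T\partial_E\log\cZ_N&=\aver{\Tr Y}=2\Rea\aver{\Tr Z}=-T\partial_E\log|\cJ|^2,\\
-T\partial_\eta\log\cZ_N&=2\eta\aver{\Tr Y^{-1}}=-2\Imn\aver{\Tr Z}
=-T\partial_\eta\log|\cJ|^2 .
\end{align*}
So $\cZ_N/|\cJ|^2$ is constant for $\eta>0$, and by monotone convergence for
$\eta\ge0$.

Rescaling $A$ and $Y$ by $T^{1/3}$ and using Lemma~\ref{lem:J} shows that the
constant does not depend on $T$. To find it, take $E=-1$, $\eta=0$ and $T\to0$.
By~\eqref{eq:H}, $H$ is minimal at $Y=2I$, $B=0$, and is bounded away from its
minimum outside any neighbourhood of that point. In the variables $A$ and $Y-A$
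it is a sum of two copies of $\Tr U_{-1}$, and the minimum is at $(I,I)$.
Laplace's method gives $\cZ_N\sim K_T^2$, so by~\eqref{eq:Laplace} the constant
is~$1$:
\be
\cZ_N(E,\eta)=|\cJ(E+\ii\eta)|^2 .
\label{eq:ZJ}
\ee
With Lemma~\ref{lem:J} and Proposition~\ref{prop:mart}, this proves part~2. \qed

\subsection{The characteristic function}

The last step is that of Ref.~\cite{F}. Let $k=q/T^{1/3}$. The Gaussian average
of $e^{-\ii k\Tr Z}$ at fixed $Y$ is
\[
\exp\Big[-\tfrac{\ii k}2\Tr Y-\big(k\eta+\tfrac14k^2T\big)\Tr Y^{-1}\Big].
\]
Inserting this in~\eqref{eq:Y} replaces $E$ by $E+\ii kT/2$ and $\eta$ by
$\eta+kT/2$. By analytic continuation of~\eqref{eq:ZJ},
$\cZ_N(E,\eta)=\cJ(E+\ii\eta)\,\overline{\cJ(\bar E+\ii\eta)}$ for complex $E$. The
replacement leaves the second factor unchanged, so
$\aver{e^{-\ii k\Tr Z}}=\cJ(\cE+\ii kT)/\cJ(\cE)$. This is part~3, and
Theorem~\ref{thm} is proved. \qed

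\section{Discussion and outlook}

In Ref.~\cite{F} the characteristic exponent is deduced from the factorization.
We have reversed the order: the exponent comes from It\^o's formula and one
integration by parts, and the factorization is its integrated form. The
spectral formula~\eqref{eq:main} needs no stationary law, no zero-absorption
limit and no Thouless relation.

The proof also controls finite samples. By~\eqref{eq:growth}, \eqref{eq:count} and
the exponential martingale inequality, there is $C=C(N,\beta,T,E)$ such that,
for all $L,r>0$,
\[
\big|\Ex\,\cN_L(E)-L\nu_N(E)\big|\le C,\qquad
\mathbb P\big(|\cN_L(E)-L\nu_N(E)|>C+r\big)\le2e^{-r^2/(CL)} .
\]

Two matters discussed in Ref.~\cite{F} lie outside Theorem~\ref{thm} and are not
treated here. One is the further analysis of the function $\tau$, including the
Lifshitz tail and the Painlev\'e~I edge. The other is uniqueness of the
stationary law at exactly real energy, which none of the formulas above
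requires.

\appendix
\numberwithin{equation}{section}

\section{General holomorphic observables}

\begin{proposition}
Let $\eta>0$, and let $\varphi$ be holomorphic on $\cS$ with
$|\varphi(Z)|\le C(1+\|Z\|)^p$ for some integer $p\ge0$. Then
$\aver{\varphi(Z)}=\cJ(\cE)^{-1}\int\varphi\,\dd m$.
\end{proposition}

The proof is the interpolation used as a formal justification of the complex
Langevin method~\cite{ASS}. Here Cauchy's estimates dispose of the boundary
terms.

\begin{proof}
First let $\varphi$ be bounded, and put
$u_x(\Lambda)=\Ex[\varphi(Z(x))\mid Z(0)=\Lambda]$. The flow is linear-fractional in
$\Lambda$, so $u_x$ is holomorphic on $\cS$. It is bounded by $\sup|\varphi|$ and
continuous in $x$. By Cauchy's formula, its first two derivatives in $\Lambda$
are continuous in $x$ and uniformly bounded on $\cD$.

Apply It\^o's formula to $u_{x+h}(\Lambda)=\Ex\,u_x(Z(h))$, stopping on leaving a
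small ball about $\Lambda$; exit before $h$ has probability $o(h)$. This gives
\[
\partial_xu_x=\sum_a\Big(T\partial_a^2u_x
-\Tr\big[e_a(\cE+\Lambda^2)\big]\partial_au_x\Big),
\]
first as a right derivative and then, by continuity, as a derivative.
By~\eqref{eq:Stokes}, $\int u_x\,\dd m$ does not depend on $x$. It equals
$\int\varphi\,\dd m$ at $x=0$, and tends to $\cJ\aver{\varphi}$ by part~1.

In general, apply this to $\varphi(Z)\det(I+\ii\varepsilon Z)^{-p}$, with the
ordinary complex determinant. All singular values of $I+\ii\varepsilon Z$ are at
least $1$, so this function is bounded and dominated by $|\varphi|$. Let
$\varepsilon\downarrow0$.
\end{proof}

\section{The zero-absorption distribution and positive integrals}

As $\eta\downarrow0$ the weight $e^{-H/T}$ increases to an integrable limit, so
the law of $(A,Y)$ converges in total variation to $\mu_{E,0}$. In the variables
$A$ and $M=A-Y$, this limit is the two-matrix model with weight
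$e^{-\Tr U_E(A)/T+\Tr U_E(M)/T}$ on $M<A$.

Represent $Z$ by its graph, an $n$-plane in $\C^{2n}$. The Riccati flow is then
the action of $g_x$ on such planes, and at real energy this action continues it
through its poles. The action is jointly continuous in the plane and in $\cE$,
and $A-\ii\eta Y^{-1}$ converges in law as $\eta\downarrow0$. Stationarity
therefore passes to the limit: the $A$-marginal of $\mu_{E,0}$, which is the
matrix Halperin density of Ref.~\cite{F}, is stationary at real energy.

Finally, let $\cY^+_{N-1}(E)$ be the integral~\eqref{eq:Y} in $N-1$ variables, at
$\eta=0$, with the extra factor $\prod_iy_i^{\beta/2}$, and let $\cY_0^+=1$. Then
\be
\Gamma_N=-\frac T2\,\partial_E\log\cY_N(E,0),\qquad
\nu_N=\sqrt{\frac T\pi}\;\frac{N\,\cY^+_{N-1}(E)}{\cY_N(E,0)} .
\ee
The first formula follows from~\eqref{eq:ZJ} and part~4. For the second,
\eqref{eq:mean} and part~4 give
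$\pi\nu_N=\lim_{\eta\downarrow0}\eta\aver{\Tr Y^{-1}}$. To compute the limit, insert
$N\eta/y_1$ in~\eqref{eq:Y} and substitute $y_1=\eta^2u$, as in Ref.~\cite{F}. The
bound on the pair factors gives dominated convergence, and
$\int_0^\infty u^{-3/2}e^{-1/(Tu)}\,\dd u=\sqrt{\pi T}$ supplies the constant.

\end{document}
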